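# Optimal sequential procedures for estimating location and size of a maximum of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sequential estimation of the location $\mu$ and size $M$ of the maximum of an $\alpha$-smooth regression function $f$ of $d$ variables, $\alpha>1$. The maximum may be degenerate, non-unique or on the boundary. To each $f$ and each target accuracy we attach an explicit integral $J$, and we show that it is the sample size required at that particular $f$. A procedure whose error bounds have confidence $1-\delta$ needs at least a constant multiple of $J\log(1/\delta)$ observations, even if it is designed for $f$. One multi-stage procedure, which does not know the shape of $f$, matches this bound at every $f$, for $M$ and for the optimization error, with $\log(1/\delta)+\log\log J$ in place of $\log(1/\delta)$. The iterated logarithm cannot be removed in general, and it disappears for regular shapes. A second procedure attains the corresponding bound for $\mu$ whenever $f$ falls off as a power of the distance from $\mu$, which covers all real-analytic functions with a unique maximizer. We obtain exact rates for flat peaks, anisotropic peaks and ridges. The known rates for a nonsingular Hessian are a special case.

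## 1. Introduction

An experimenter who tunes a process by trial and measurement usually wants to know the best setting and the yield at that setting. The number of trials needed depends on the shape of the response surface near its top. There may be one sharp summit, a flat summit, a ridge or several competing summits, and the experimenter rarely knows which in advance.

We work in the model
$$
Y_i=f(x_i)+\xi_i,\qquad x_i\in[0,1]^d,\qquad i=1,\dots,n. \tag{1}
$$
The errors are independent and centered, with variances at most $\sigma^2$. Each design point may depend on the earlier observations, and $f$ is Hölder smooth of order $\alpha>1$. A known nonempty compact set $D\subset[0,1]^d$ contains the admissible settings. Let $M=\max_Df$ and let $\mu\in D$ be a maximizer. There are three tasks: to estimate $M$, to estimate $\mu$, and to find $\hat x\in D$ with a small *optimization error* $M-f(\hat x)$.

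The classical theory, which begins with Kiefer and Wolfowitz (1952), assumes a single maximizer with a negative definite Hessian. Chen (1988) and Polyak and Tsybakov (1990) identified $n^{-(\alpha-1)/(2\alpha)}$ as the best sequential rate for $\mu$. Mokkadem and Pelletier (2007) estimated $M$ at the rate $n^{-1/2}$. Belitser, Ghosal and van Zanten (2012) showed that finitely many stages of local polynomial fitting give both rates when $\alpha>2$, and that two stages suffice when $\alpha>1+\sqrt{1+d/2}$. Under strong concavity the dependence on $d$ is now also known (Akhavan et al., 2024; Loginov et al., 2026; Zhang et al., 2026). These results do not cover a singular Hessian or several maximizers.

A second line of work describes $f$ through the size of its near-optimal sets (Auer, Ortner and Szepesvári, 2007; Bubeck et al., 2011; Minsker, 2013). For general $\alpha$, the strongest result we know is that of Wang, Balakrishnan and Singh (2019), who determine the local minimax optimization error up to powers of $\log n$. They require the covering numbers of the near-optimal sets to be governed by their volumes, which excludes ridges and thin peaks. Their upper bound also never falls below $n^{-1/2}$, whereas the classical optimization error is $n^{-(\alpha-1)/\alpha}$.

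Bounds that hold at each individual function are known for the optimization error in the Lipschitz case. Bachoc, Cesari and Gerchinovitz (2021) treat exact observations, and de Montbrun and Gerchinovitz (2024) allow noise. Zhao (2026) obtains upper and lower bounds for noisy observations that differ by an iterated logarithm. The integrals in these papers are the closest precursors of ours.

In this paper we find the sample size needed at each individual function, for every $\alpha>1$ and for all three tasks. To each competitor $y\in D$ we assign a *resolution* $\rho(y)$. This is the width of the narrowest smooth perturbation of $f$ that would let $y$ change the answer. Excluding that perturbation takes about $\rho(y)^{-2\alpha}$ observations near $y$. We show that meeting all these requirements together costs
$$
J=\int_{\mathbb R^d}\Big[\inf_{y\in D}\max\{\|x-y\|,\rho(y)\}\Big]^{-(2\alpha+d)}dx
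$$
observations. The three tasks differ only in the formula for $\rho$.

Two features of the answer deserve mention. First, a smooth perturbation can move a maximizer by tilting $f$ as well as by adding a bump to it. Tilts produce the rates faster than $n^{-1/2}$, and including them in $\rho$ joins the two lines of work above in one formula. Second, estimating $\mu$ calls for its own design. Refining all near-optimal points together is the usual strategy, and it is optimal for $M$. For $\mu$ it can lose a power of $n$, even when $f$ is a polynomial.

Several of our tools come from best-arm identification. The halving step is a variant of median elimination (Even-Dar, Mannor and Mansour, 2006). Controlling the fraction of wrong comparisons, and dividing the error probability among scales according to their cost, follow Chen, Li and Qiao (2017). Our proof that the iterated logarithm is needed adapts their argument and that of Farrell (1964). Aronow, Kallus and Lopatto (2026) give the sharp result for finitely many arms.

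Section 2 defines the integral. Section 3 gives the first procedure, the lower bound and the result on the iterated logarithm. Section 4 treats the location, and Section 5 derives explicit rates. The proofs are in Section 6, with three auxiliary lemmas in the Appendix.

## 2. Notation, preliminaries and assumptions

We write $\|\cdot\|$ for the Euclidean norm, $B(x,t)$ for a closed ball, and $\gamma=2\alpha+d$. Dyadic cubes of level $k$ are closed and have side $h_k=2^{-k}$. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means that it holds in both directions. Constants depend only on $\alpha$, $d$ and $\sigma$. The exceptions are Theorem 4 and Section 5, with their proofs, where constants may also depend on $f$ and $D$.

Let $r$ be the largest integer strictly below $\alpha$, and let $T_{x_0}f$ be the Taylor polynomial of order $r$ at $x_0$. The class $\mathcal H(L)$ consists of the $r$ times differentiable functions on $[0,1]^d$ such that
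$$
|f(x)-T_{x_0}f(x)|\le L\|x-x_0\|^\alpha\qquad\text{for all }x,x_0. \tag{2}
$$
We choose the unit of measurement so that the model is $\mathcal H(1)$. For $y\in D$ put $\Delta(y)=M-f(y)$. If there are several maximizers, $\mu$ is any fixed one of them.

A procedure takes at most $n$ observations and may be randomized. It reports an estimate and an error bound $\hat u\in[0,\infty]$. Depending on the task, it asserts that
$$
|\hat M-M|\le\hat u,\qquad \Delta(\hat x)\le\hat u,\qquad\text{or}\qquad\|\hat\mu-\mu\|\le\hat u .
$$
It is *honest* if the assertion holds with probability at least $1-\delta$ for every $f\in\mathcal H(1)$ and every maximizer $\mu$. Throughout, $0<\delta\le1/20$. We compare honest procedures by the size of $\hat u$ at a given $f$, as Cai, Low and Xia (2013) do for confidence intervals under shape constraints. Some such requirement is needed, since a procedure that always announces the answer for $f$ cannot be beaten at $f$.

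A smooth perturbation of width $h$ can change the difference between two function values, at points a distance $s$ apart, by about $\Lambda(h,s)$. The width needed for a change of size $v$ is $R(v,s)$. Here
$$
\Lambda(h,s)=h^{\alpha-1}\min(h,s),\qquad R(v,s)=\max\{v^{1/\alpha},(v/s)^{1/(\alpha-1)}\}, \tag{3}
$$
with $R(v,0)=\infty$. For $s>0$ we have $\Lambda(R(v,s),s)=v$. Also $\Lambda(\lambda h,s)\ge\lambda^{\alpha-1}\Lambda(h,s)$ for $\lambda\ge1$, and
$$
R(v,s)\lesssim h\qquad\text{whenever }v\lesssim h^\alpha\text{ and }s\gtrsim h. \tag{4}
$$
For an accuracy $u>0$, the resolutions for the size, the optimization error and the location are
$$
\begin{aligned}
\rho_{M,u}(y)&=(\Delta(y)+u)^{1/\alpha},\\
\rho_{V,u}(y)&=R(\Delta(y)+u,\|y-\mu\|),\\
\rho_{\mu,u}(y)&=R(\Delta(y),\|y-\mu\|)\ \text{ if }\|y-\mu\|\ge u,\quad\text{and }\infty\text{ otherwise.}
\end{aligned} \tag{5}
$$
For any of these functions $\rho$, let $\rho_*=\inf_D\rho$ and
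$$
w(x)=\inf_{y\in D}\max\{\|x-y\|,\rho(y)\},\qquad J(\rho)=\int_{\mathbb R^d}w(x)^{-\gamma}\,dx. \tag{6}
$$
The upper bounds use a slightly weighted version of $J$. With $\ell(t)=\log(2+\log_+t)$, put
$$
F(v)=v^{-\gamma}\{\log(1/\delta)+\ell(v/\rho_*)\},\qquad J^\delta(\rho)=\log(1/\delta)+\int_{\mathbb R^d}F(w(x))\,dx. \tag{7}
$$
The integrals are zero if $\rho\equiv\infty$ and infinite if $\rho_*=0$. They increase when $\rho$ decreases, and they change by a bounded factor when $\rho$ is multiplied by a constant.

The function $\ell$ satisfies $\ell(st)\le\ell(s)+\ell(t)$, and its derivative with respect to $\log t$ is at most $1/2$. Hence $F$ is decreasing and
$$
2^{d+1}F(2v)\le F(v)\le2^\gamma F(2v). \tag{8}
$$
Let $W(h)=\operatorname{vol}\{w<h\}$. This is the volume of the open $h$-neighborhood of $\{y\in D:\rho(y)<h\}$, and it vanishes for $h\le\rho_*$. Summing over the integer powers $h$ of $2$ gives
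$$
J\asymp\sum_hh^{-\gamma}W(h),\qquad\int F(w)\asymp\sum_hF(h)W(h). \tag{9}
$$
Since $w\le2\rho_*$ on a ball of radius $\rho_*$, we have $J\gtrsim\rho_*^{-2\alpha}$. Splitting the integral at $w=1$ and using $w(x)\ge\operatorname{dist}(x,[0,1]^d)$, we obtain
$$
J\log(1/\delta)\le J^\delta\lesssim(1+J)\{\log(1/\delta)+\log\log(J+16)\}. \tag{10}
$$

## 3. The multi-stage procedure

The basic operation is a *fit with risk $\beta$* on a cube $Q\subset[0,1]^d$ of side $h$. It takes $\lesssim h^{-2\alpha}\log(1/\beta)$ new observations on a grid in $Q$ and returns a polynomial $\hat f$. By Lemma 5 in the Appendix, with probability at least $1-\beta$ the fit is *accurate*, meaning that for $x,y\in Q$
$$
|\hat f(x)-f(x)|\le bh^\alpha,\qquad|(\hat f-f)(x)-(\hat f-f)(y)|\le bh^{\alpha-1}\|x-y\|. \tag{11}
$$
Here $b\ge1$ depends only on $\alpha$ and $d$.

**Procedure I** has inputs $(D,n,\delta)$ and runs through levels $k=0,1,\dots$. It keeps a family $\mathcal A_k$ of dyadic cubes of level $k$ that meet $D$, starting with $\mathcal A_0=\{[0,1]^d\}$. At level $k$, write $h=h_k$ and do the following.

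1. Put
$$c_k=|\mathcal A_k|h^{-2\alpha},\qquad\delta_k=4^{-d-2}\delta\min(1,c_k/n),\qquad n_k=\lceil C_1c_k\log(1/\delta_k)\rceil .$$
If fewer than $n_k$ observations remain, stop. Otherwise start the level and charge $n_k$ to the budget. The constant $C_1\ge1$ is chosen so that $n_k$ covers steps 2–4. This is possible because round $j$ below involves at most $2^{-j}|\mathcal A_k|$ cubes.

2. Put $\mathcal B_0=\mathcal A_k$. In round $j=0,1,\dots$, make a fit $\hat f_Q$ with risk $2^{-j}\delta_k$ on each $Q\in\mathcal B_j$. Rank the cubes in decreasing order of their *values* $\max_{Q\cap D}\hat f_Q$. With $m=\lfloor|\mathcal B_j|/2\rfloor$, let $q_j$ be the value of rank $m+1$, and let $\mathcal B_{j+1}$ consist of the first $m$ cubes. Draw one of the first $m+1$ cubes uniformly at random, and let $z_j$ maximize its polynomial over $Q\cap D$. The rounds end when $\mathcal B_{j+1}$ is empty.

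3. Put $\hat M_k=\max_jq_j$, and let $j^*$ be the first round with $q_j\ge\hat M_k-2bh^\alpha$. The *survivors* are the cubes of $\mathcal B_{j^*}$ whose value in that round is at least $\hat M_k-2bh^\alpha$. Record $\hat M_k$ with the bound $bh^\alpha$ for the size. Record $z_{j^*}$ with the bound $4bh^\alpha$ for the optimization error.

4. If all survivors lie in a cube $Q^+\subset[0,1]^d$ of side $s=\min(4h,1)$, make a fit $\hat f$ on $Q^+$ with risk $\delta_k$. Put $\theta=bs^{\alpha-1}$ and
$$S=\{y\in Q^+\cap D:\ \hat f(x)-\hat f(y)\le\theta\|x-y\|\text{ for all }x\in Q^+\cap D\}.$$
Record a maximizer of $\hat f$ on $Q^+\cap D$, with the bound $\operatorname{diam}S$ for the location and the bound $\theta\operatorname{diam}S$ for the optimization error.

5. Let $\mathcal A_{k+1}$ consist of the children of the survivors that meet $D$.

For each task the procedure reports the record with the smallest bound, or $\hat u=\infty$ if there is no record. It uses $O(\log^2n)$ stages. Step 4 is a version of the local polynomial stage of Belitser, Ghosal and van Zanten (2012), in which the data decide where and at what scale to fit.

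**Theorem 1.** *Let $f\in\mathcal H(1)$. With probability at least $1-\delta$, all assertions of Procedure I are true and the following hold for every $u>0$.*

*(i) If $n\ge CJ^\delta(\rho_{M,u})$, the bound for the size is at most $u$.*

*(ii) If $n\ge CJ^\delta(\rho_{V,u})$, the bound for the optimization error is at most $u$.*

The constant $C$ does not depend on $f$ or $D$, and nothing is assumed about the shape of $f$. The next theorem shows that a procedure designed for one particular $f$ cannot do essentially better.

**Theorem 2.** *Let the errors be $N(0,\sigma^2)$, let $f\in\mathcal H(1/2)$ and let $u>0$. For any honest procedure,*
$$
\begin{aligned}
\text{size:}&\quad \mathrm P_f(\hat u\le u)\ge\tfrac12&&\Longrightarrow\quad n\ge cJ(\rho_{M,u})\log(1/\delta),\\
\text{optimization error:}&\quad \mathrm P_f(\hat u\le u)\ge\tfrac12&&\Longrightarrow\quad n\ge cJ(\rho_{V,u})\log(1/\delta),\\
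\text{location:}&\quad \mathrm P_f(\hat u\le u/4)\ge\tfrac12&&\Longrightarrow\quad n\ge cJ(\rho_{\mu,u})\log(1/\delta).
\end{aligned}
$$

By (10), for $J\ge1$ the two theorems differ at most by replacing $\log(1/\delta)$ with $\log(1/\delta)+\log\log(J+16)$. They agree up to constants at every $f$ when $\delta\le1/\log(J+16)$. They also agree for every $\delta$ when the terms of the first sum in (9) decay geometrically from $h\asymp\rho_*$ upward, as in all the examples of Section 5. In general the extra term is needed.

**Theorem 3.** *Let $D=[0,1]^d$ and let the errors be $N(0,\sigma^2)$. Consider either the size or the optimization error, and let $\rho_u$ be its resolution. There are sequences $u_K\to0$ and $J_K\to\infty$ with the following property for all large $K$. If an honest procedure satisfies $\mathrm P_f(\hat u\le u_K)\ge1/2$ for every $f\in\mathcal H(1/2)$ with $J(\rho_{u_K})\le J_K$, then*
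$$n\ge cJ_K\log\log J_K .$$

**Remark 1.** Theorem 2 also bounds ordinary estimators, which may be regarded as reporting a constant $\hat u$. Its proof uses honesty only at $f$ and at functions $f\pm\psi$ with $\sup|\psi|\lesssim\rho(y)^\alpha$. If only the competitors with $\rho(y)<C\rho_*$ are used, the proof gives the same bound with the integral restricted to $\{w<C\rho_*\}$. This part carries a fixed share of $J$ in the examples of Section 5. The lower bounds there are therefore also local minimax bounds, over sup-norm neighborhoods of $f$ of radius $O(\rho_*^\alpha)$.

**Remark 2.** The procedure uses $\alpha$, the Hölder constant and $\sigma$. Honest bounds cannot adapt to $\alpha$, as one sees by applying Theorem 2 with the smallest smoothness for which honesty is required.

**Remark 3.** Since $W(h)\lesssim\max(1,h^d)$, Theorem 1 gives $\hat u\lesssim(\log(1/\delta)/n)^{\alpha/\gamma}$ at every $f$ once $n\ge C\log(1/\delta)$. Paquier et al. (2026) state a sequential lower bound for the expected optimization error that has an additional factor $(\log n)^{\alpha/\gamma}$. At a fixed confidence level there is no such factor.

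## 4. Locating the maximum

Procedure I refines all near-optimal points, including those already known to be close to $\mu$. For the location this effort can be wasted. To discard a distant region, we need an upper bound for $f$ on that region and one better point elsewhere. The better point need not be near $\mu$ on the scale of interest. The next procedure looks for it by giving all small regions of the same diameter the same budget.

**Procedure II** keeps a ball $B(z,t)$, starting with $B(0,\sqrt d)$. At each ball it makes *attempts* of sizes $m=1,2,4,\dots$ until one succeeds. An attempt of size $m$ is charged $m$ observations. When the next attempt would exceed the budget, the procedure stops and reports $\hat\mu=z$ and $\hat u=t$. An attempt consists of three steps.

1. For each depth $i\ge3$, write $D\cap B(z,2t)$ as a union of at most $C_d2^{id}$ nonempty compact *pieces* of diameter at most $2^{-i}t$. Put $\pi_i=2^{-i(d+1)}/C_d$.

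2. For each piece $D'$ of depth $i$, run Procedure I with inputs $(D',\lfloor\pi_im\rfloor,\pi_i\delta m/n)$. This gives a confidence interval for $\max_{D'}f$. Only finitely many pieces receive a positive budget.

3. Discard each piece of depth $3$ whose upper limit is below the largest lower limit over all pieces. If the remaining pieces of depth $3$ lie in a ball of radius $t/2$, the attempt succeeds and that ball becomes the current one.

The *combined procedure* runs Procedures I and II, each with budget $\lfloor n/2\rfloor$ and risk $\delta/2$. It reports the location with the smaller bound.

Let $G(t)=\min\{\Delta(y):y\in D,\ \|y-\mu\|\ge t\}$. We replace the condition on the Hessian by the following one.

**(G)** The maximizer is unique, and $G(t)\asymp t^p$ as $t\to0$ for some $p\ge1$.

The procedure does not know $p$. A negative definite Hessian at an interior maximizer gives $p=2$. Condition (G) also holds if $f$ is real-analytic near the cube, $D$ is semialgebraic, and the maximizer is unique and not isolated in $D$. Indeed, $G$ is then subanalytic, and a positive bounded subanalytic function of one variable is asymptotic to a multiple of a rational power at $0$ (see Bierstone and Milman, 1988).

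**Theorem 4.** *The combined procedure is honest. For every $f\in\mathcal H(1)$ satisfying (G) there is a constant $C$ such that, for all $u\le1/C$ and $\delta\le1/20$,*
$$
n\ge CJ^\delta(\rho_{\mu,u/C})\quad\Longrightarrow\quad\mathrm P_f(\hat u\le u)\ge1-\delta .
$$

This matches the third bound of Theorem 2 in the same way as Theorem 1 matches the first two, up to a constant factor in $u$.

**Remark 4.** The lower bound for the location holds without (G). We do not prove a matching upper bound without (G), and the constant in Theorem 4 depends on $f$.

## 5. Explicit rates

In this section $\delta$ is fixed, the errors are Gaussian and $f\in\mathcal H(1/2)$. We call $u_n$ the *optimal rate* at $f$ if two things hold for all large $n$. Our procedures report $\hat u\le Cu_n$ with probability at least $1-\delta$, and no honest procedure reports $\hat u\le cu_n$ with probability $1/2$ or more.

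**Corollary 1.** *If (G) holds with $1<p<\alpha$, the optimal rates for the location, the size and the optimization error are, respectively,*
$$
n^{-(\alpha-1)/(2\alpha(p-1))},\qquad n^{-1/2},\qquad n^{-p(\alpha-1)/(2\alpha(p-1))}.
$$

For $p=2$ these are the classical rates. They remain free of the dimension for every degenerate peak with $p<\alpha$.

For flatter maxima, let $W_0(h)$ be the volume of the $h$-neighborhood of $\{y\in D:\Delta(y)\le h^\alpha\}$.

**Corollary 2.** *Suppose that $W_0(h)\asymp h^{d-\kappa}(\log(1/h))^m$ as $h\to0$. Then the optimal rate for the size is*
$$\{(\log n)^m/n\}^{\alpha/(2\alpha+\kappa)}.$$
*If also $G(t)\lesssim t^\alpha$ for small $t$, in particular if the maximizer is not unique, the same rate is optimal for the optimization error.*

The hypothesis on $W_0$ holds, for some $\kappa$ and $m$, whenever $f$ is real-analytic near the cube, $D$ is semialgebraic and $\alpha$ is rational. This follows from the theorem of Comte, Lion and Rolin (2000) that the volumes in a bounded subanalytic family are polynomials in subanalytic functions of the parameter and their logarithms.

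In the following examples $D=[0,1]^d$.

**Example 1 (anisotropic peaks).** Let $\mu$ be interior and $\Delta(y)\asymp\sum_i|y_i-\mu_i|^{p_i}$, with $p=p_1=\max_ip_i\ge\alpha$. Then $W_0(h)\asymp\prod_i\max(h,h^{\alpha/p_i})$, so $m=0$ and
$$\kappa=\sum_i(1-\alpha/p_i)_+ .$$
The size and the optimization error have optimal rate $n^{-\alpha/(2\alpha+\kappa)}$.

The location has optimal rate $n^{-\alpha/(p(2\alpha+\kappa))}$. For the upper bound, note that $\rho_{\mu,u}\gtrsim\rho_{M,u^p}$. For the lower bound, put $h=u^{p/\alpha}$ and take the box where $u\le y_1-\mu_1\le2u$ and $|y_i-\mu_i|\le u^{p/p_i}$ for $i\ge2$. On this box $\rho_{\mu,u}\lesssim h$ by (4), and its $h$-neighborhood has volume $\gtrsim h^{d-\kappa}$.

**Example 2 (ridges).** Let $\alpha\ge2$, and let $\Delta$ be comparable to the squared distance from a compact smooth submanifold of dimension $k\ge1$. Then $W_0(h)\asymp h^{d-k}$. The size and the optimization error have optimal rate $n^{-\alpha/(2\alpha+k)}$, whatever the ambient dimension.

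**Example 3 (the location needs its own design).** Let $d=2$ and $\alpha=3$. In coordinates centered at an interior maximizer, let $\Delta$ be a small multiple of
$$y_1^{12}+y_1^4y_2^2+y_2^6 .$$
Up to constants, the set $\{\Delta\le h^3\}$ is described by
$$|y_1|\lesssim h^{1/4},\qquad|y_2|\lesssim\min(h^{1/2},h^{3/2}y_1^{-2}).$$
It is a square with two thin arms, and $W_0(h)\asymp h$. The size therefore has optimal rate $n^{-3/7}$. The points that are near-optimal at this accuracy form a set of diameter of order $n^{-1/28}$.

The optimal rate for the location is faster, namely $n^{-1/27}$. To see this, take $\rho=\rho_{\mu,u}$, for which $\rho_*\asymp u^4$. For $u^4\lesssim h\le cu^2$ the square lies inside $B(\mu,u)$ and only the arms count, so
$$W(h)\lesssim h^{5/4}+h^{3/2}/u\lesssim h^{3/2}/u.$$
For $cu^2\le h\le1$ we have $W(h)\lesssim h$. As $\gamma=8$, (9) gives $J^\delta\lesssim u^{-27}$. Conversely, $\rho\lesssim u^4$ on the segment $\{(y_1,0):u\le y_1\le2u\}$, whence $J\gtrsim u^{-32}\cdot u\cdot u^4=u^{-27}$.

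## 6. Proofs

We first analyze Procedure I. Fix $f\in\mathcal H(1)$ and nested dyadic cubes $Q_k^*\ni\mu$, one at each level. Let
$$X_k=\{y\in D:\Delta(y)\le4bh_k^\alpha\},$$
and let $N_k$ be the number of dyadic cubes of level $k$ that meet $X_k$. Note that at most $4^d$ cubes of level $k$ meet $B(\mu,h_k)$.

Call a level *good* if the following four conditions hold.

- (a) In every round, the fit on $Q_k^*$, if there is one, is accurate.
- (b) In every round $j$, fewer than $4^{-d-1}|\mathcal B_j|$ fits are inaccurate.
- (c) In every round, the randomly drawn cube has an accurate fit.
- (d) The fit in step 4, if there is one, is accurate.

Let $\Omega$ be the event that every started level is good.

**Lemma 1.** $\mathrm P_f(\Omega)\ge1-\delta$.

*Proof.* Condition on the past at the start of round $j$, and put $\beta=2^{-j}\delta_k$. The expected number of inaccurate fits is at most $\beta|\mathcal B_j|$. So (a) fails with probability at most $\beta$. By Markov's inequality, (b) fails with probability at most $4^{d+1}\beta$. The draw is made from more than half of the cubes, so (c) fails with probability at most $2\beta$.

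Summing over the rounds and adding (d), a started level fails to be good with conditional probability at most
$$(2\cdot4^{d+1}+7)\delta_k\le4^{d+2}\delta_k\le\delta c_k/n.$$
The started levels always satisfy $\sum c_k\le\sum n_k\le n$. The claim follows by summing over $k$ and taking expectations. ∎

**Lemma 2.** *On $\Omega$, the following hold at each started level $k$.*

*(i) The cube $Q_k^*$ survives, and all recorded assertions are true.*

*(ii) There are at most $4N_k$ survivors.*

*(iii) If $X_k\subset B(\mu,h_k)$, then step 4 is carried out, and every $y\in S$ satisfies $\|y-\mu\|\le4\sqrt d\,h_k$ and $\Delta(y)\le2\theta\|y-\mu\|$.*

*Proof.* By induction we may assume that $Q_k^*\in\mathcal A_k$. Write $\eta=bh_k^\alpha$.

In each round, more than half of the cubes have value at least $q_j$. By (b) one of them is accurately fitted, so $q_j\le M+\eta$. The cube $Q_k^*$ is dropped in some round $j'$. By (a) its value is at least $M-\eta$ in every round in which it takes part, so $q_{j'}\ge M-\eta$. Hence $|\hat M_k-M|\le\eta$.

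It follows that $q_{j'}\ge\hat M_k-2\eta$, and so $j^*\le j'$. Thus $Q_k^*$ belongs to $\mathcal B_{j^*}$. Its value in that round is at least $M-\eta\ge\hat M_k-2\eta$, so it survives.

Every survivor has value at least $M-3\eta$. If its fit is accurate, the maximizer of its polynomial lies in $X_k$. The first $\lfloor|\mathcal B_{j^*}|/2\rfloor+1$ cubes of round $j^*$ all survive. With (c) this gives $z_{j^*}\in X_k$. With (b) it gives $N_k>|\mathcal B_{j^*}|/4$, which proves (ii).

Suppose that step 4 is carried out. Then $\mu\in Q^+$, and (11) gives $\hat f(x)-\hat f(\mu)\le\theta\|x-\mu\|$ for all $x\in Q^+\cap D$. So $\mu\in S$. The recorded maximizer $\hat x$ also lies in $S$, and
$$\Delta(\hat x)\le\hat f(\mu)-\hat f(\hat x)+\theta\|\hat x-\mu\|\le\theta\operatorname{diam}S .$$
This completes (i). For $y\in S$, taking $x=\mu$ in the definition of $S$ gives
$$\Delta(y)\le\hat f(\mu)-\hat f(y)+\theta\|y-\mu\|\le2\theta\|y-\mu\|.$$

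Finally, let $X_k\subset B(\mu,h_k)$. Then $N_k\le4^d$, so $|\mathcal B_{j^*}|<4^{d+1}$. By (b), no fit in round $j^*$ is inaccurate. All survivors therefore meet $B(\mu,h_k)$, and they lie in a cube of the size required in step 4. This proves (iii). ∎

For an integer $K\ge0$, put
$$
\Sigma_K=\sum_{k=0}^KN_kh_k^{-2\alpha}\{\log(1/\delta)+\log(K-k+2)\}.
$$

**Lemma 3.** *On $\Omega$, level $K$ is started if $n\ge C\Sigma_K$.*

*Proof.* We have $c_0=1$. If level $k-1$ is started, Lemma 2(ii) gives $c_k\lesssim N_{k-1}h_{k-1}^{-2\alpha}$. Put $e_k=\varepsilon(K-k+1)^{-2}$ with $\varepsilon\in(0,1)$. Since $\log_+(n/c_k)\le\log(1/e_k)+ne_k/c_k$, we have
$$
n_k\le C'c_k\{\log(1/\delta)+\log(1/e_k)\}+C'ne_k ,
$$
where $C'$ does not depend on $\varepsilon$. Choose $\varepsilon$ so that $C'\sum_ke_k\le1/2$. If the levels before $k\le K$ are started, then $n_0+\dots+n_k\le C''\Sigma_K+n/2$. This is at most $n$ when $C\ge2C''$, so level $k$ is started as well. ∎

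**Lemma 4.** *Suppose that $0<\rho_*\lesssim h_K$. Suppose also that $\rho(y)\lesssim h_k$ whenever $k\le K$, $y\in X_k$ and $\|y-\mu\|>h_k$. Then $\Sigma_K\lesssim J^\delta(\rho)$.*

*Proof.* Let $k\le K$. Apart from at most $4^d$ exceptions, each cube counted by $N_k$ contains a point with $\rho(y)\lesssim h_k$. On such a cube $w\lesssim h_k$. Since $\rho_*\lesssim h_k$, there is also a ball of radius $h_k$ on which $w\lesssim h_k$. Hence $N_kh_k^d\lesssim W(C'h_k)$, where $C'$ is a fixed power of $2$.

Moreover, $\log(K-k+2)\lesssim\ell(h_k/h_K)\lesssim\ell(h_k/\rho_*)$. By (8), the $k$th term of $\Sigma_K$ is $\lesssim F(C'h_k)W(C'h_k)$. Now apply (9). ∎

**Proof of Theorem 1.** We work on $\Omega$, where the assertions are true by Lemma 2. In each case we find a level $K$ at which a bound of at most $u$ is recorded, and we show that $\Sigma_K\lesssim J^\delta$. Lemma 3 then finishes the proof. If $K$ is bounded by a constant, then $\Sigma_K\lesssim\log(1/\delta)\le J^\delta$ holds trivially.

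(i) Let $K$ be the first level with $bh_K^\alpha\le u$. If $K\ge1$, then $\rho_*^\alpha=u\lesssim h_K^\alpha$. Hence $\rho_{M,u}\lesssim h_k$ on $X_k$ for $k\le K$, and Lemma 4 applies.

(ii) Let $\rho=\rho_{V,u}$, and let $\varepsilon<1$ be a small constant. Let $K$ be the first level with $h=h_K\le\varepsilon\min(\rho_*,1)$. By the definition of $\rho$,
$$
\Lambda(h,\|y-\mu\|)\le\varepsilon^{\alpha-1}(\Delta(y)+u)\qquad\text{for all }y\in D. \tag{12}
$$
If $u\ge4bh^\alpha$, step 3 records a bound of at most $u$.

Suppose instead that $u<4bh^\alpha$. For $y\in X_K$, the right side of (12) is at most $8b\varepsilon^{\alpha-1}h^\alpha$, which is less than $h^\alpha$ for small $\varepsilon$. Thus $X_K\subset B(\mu,h)$, and Lemma 2(iii) applies. For $y\in S$ and $\varepsilon$ small enough, we get
$$
\theta\|y-\mu\|\le C'\Lambda(h,\|y-\mu\|)\le C'\varepsilon^{\alpha-1}(\Delta(y)+u)\le\tfrac14(2\theta\|y-\mu\|+u).
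$$
So $\theta\|y-\mu\|\le u/2$, and step 4 records the bound $\theta\operatorname{diam}S\le u$.

If $\rho_*\ge1$, then $K$ is bounded. Otherwise $\rho_*\lesssim h_K$, and $u\le\rho_*^\alpha$ because $R(v,s)\ge v^{1/\alpha}$. For $k\le K$ and $y\in X_k$ we then have $\Delta(y)+u\lesssim h_k^\alpha$. If also $\|y-\mu\|>h_k$, then $\rho(y)\lesssim h_k$ by (4). Lemma 4 applies. ∎

For the lower bounds, let $\operatorname{kl}(a,a')$ be the Kullback–Leibler divergence between Bernoulli laws with means $a$ and $a'$. With $N(0,\sigma^2)$ errors, the chain rule and the data processing inequality give, for any procedure and any event $E$,
$$
\operatorname{kl}\big(\mathrm P_f(E),\mathrm P_{f+\psi}(E)\big)\le\frac1{2\sigma^2}\,\mathrm E_f\sum_i\psi(x_i)^2 . \tag{13}
$$
This standard change of measure is stated for bandit problems in Kaufmann, Cappé and Garivier (2016).

**Proof of Theorem 2.** Let $\rho$ be the resolution for the task in question. Let $\nu(A)$ be the expected number of design points in a set $A$ under $f$.

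Fix $y\in D$ with $0<\rho(y)<\infty$, and put $h=C_2\rho(y)$ for a large constant $C_2$. Lemma 6 provides $\psi\in\mathcal H(1/2)$ that vanishes outside $B(y,6h)$ and satisfies $|\psi|\le h^\alpha$. The functions $f\pm\psi$ lie in $\mathcal H(1)$. For each task we find an event that has probability at least $1/4$ under $f$, and on which the assertion is false for $f+\psi$ or for $f-\psi$.

*Size.* For $C_2$ large we can arrange $\psi(y)\ge6(\Delta(y)+u)$. The maximum of $f+\psi$ on $D$ is then at least $M+6u$. The event $\{\hat u\le u,\ |\hat M-M|\le u\}$ has probability at least $1/2-\delta$ under $f$. On it the assertion is false for $f+\psi$.

*Optimization error.* We can arrange $\psi(y)-\psi(\mu)\ge6(\Delta(y)+u)$. Put $a=(\psi(y)+\psi(\mu))/2$. If $\psi(\hat x)\le a$, then
$$(f+\psi)(y)-(f+\psi)(\hat x)\ge-\Delta(y)+\psi(y)-a>u.$$
If $\psi(\hat x)>a$, then
$$(f-\psi)(\mu)-(f-\psi)(\hat x)\ge a-\psi(\mu)>u.$$
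One of the events $\{\hat u\le u,\ \psi(\hat x)\le a\}$ and $\{\hat u\le u,\ \psi(\hat x)>a\}$ has probability at least $1/4$ under $f$.

*Location.* Here $\|y-\mu\|\ge u$. We can arrange $\psi(y)-\psi(x)>\Delta(y)$ for all $x\in B(\mu,u/2)$. Then $f+\psi$ has no maximizer in that ball. The event $\{\|\hat\mu-\mu\|\le\hat u\le u/4\}$ has probability at least $1/2-\delta$ under $f$. On it $B(\hat\mu,\hat u)\subset B(\mu,u/2)$, so the assertion is false for $f+\psi$.

By honesty, each of these events has probability at most $\delta$ under the corresponding alternative. Since $\operatorname{kl}(1/4,\delta)\gtrsim\log(1/\delta)$ for $\delta\le1/20$, (13) gives
$$
\nu\big(B(y,6C_2\rho(y))\big)\gtrsim\rho(y)^{-2\alpha}\log(1/\delta). \tag{14}
$$
The value $\rho(y)=0$ could occur only for the location. In that case the same argument would give $n\gtrsim h^{-2\alpha}$ for every $h>0$, which is impossible. As $\nu$ has mass at most $n$, (14) now shows that $\rho_*>0$.

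By Lemma 7, there are disjoint balls $B(y_i,6C_2\rho(y_i))$ with $J(\rho)\lesssim\sum_i\rho(y_i)^{-2\alpha}$. Summing (14) over these balls completes the proof. ∎

**Proof of Theorem 3.** Divide the cube into $T=4^{dK}$ equal cubes of side $2h$, with centers $o_0,\dots,o_{T-1}$. With $\varphi$ as in the proof of Lemma 6, put $\varphi_0(x)=(1-\|x\|^\alpha)\varphi(x)$ and
$$
f_\vartheta(x)=\eta\sum_i\vartheta_i\,\varphi_0\big((x-o_i)/h\big),\qquad\eta=ch^\alpha,\qquad\vartheta_i\in[\tfrac12,1].
$$
The derivatives of order $r$ of $\varphi_0$ are Hölder continuous of order $\alpha-r$, and the summands have disjoint supports. Hence $f_\vartheta\in\mathcal H(1/2)$ if $c$ is small.

Let $\vartheta_0=3/4$. For $i\ge1$ let $\vartheta_i=3/4-2^{-k_i-1}$, where the $k_i\in\{1,\dots,K\}$ are independent with $\mathrm P(k_i=k)$ proportional to $4^{-k}$. This probability lies between $3\cdot4^{-k}$ and $4\cdot4^{-k}$. Then $M=3\eta/4$. Put $u=u_K=\eta2^{-K-3}$ and $k_0=K$.

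On the $i$th cube we have $\Delta(y)+u\gtrsim\eta2^{-k_i}+\|y-o_i\|^\alpha$. Therefore
$$
J(\rho_{V,u})\le J(\rho_{M,u})\lesssim\eta^{-2}\sum_i4^{k_i}.
$$
For $i\ge1$ we have $\mathrm E\,4^{k_i}\le4K$. Put $J_K=C'KT\eta^{-2}$ with $C'$ large. By Markov's inequality, $J(\rho_{M,u})\le J_K$ with probability at least $0.99$, even conditionally on any one of the $k_i$. Note that $\log J_K\asymp K$.

Choose $i\ge1$ so that the number $N$ of design points in the open ball of radius $h$ about $o_i$ has mean at most $2n/T$, when $\vartheta$ is drawn at random. Let $\mathrm P_k$ be the law of the experiment given $k_i=k$. Let $\mathrm P_+$ be its law when $\vartheta_i$ is replaced by $3/4+2^{-K-1}$, so that the maximum becomes $3\eta/4+4u$. The other coordinates remain random under both laws.

Let $E$ be the event $\{\hat u\le u,\ |\hat M-3\eta/4|\le u\}$ for the size, and $\{\hat u\le u,\ \hat x\in B(o_0,h)\}$ for the optimization error. The hypothesis and honesty give
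$$\mathrm P_k(E)\ge0.99\cdot0.45>0.44,\qquad\mathrm P_+(E)\le0.05 .$$

An event $E'\subset\{N\le m\}$ is determined by the experiment stopped before more than $m$ points are placed in the $i$th ball. Apply (13) to the stopped experiment, and average over the other coordinates using the convexity of $\operatorname{kl}$. This gives
$$
\operatorname{kl}\big(\mathrm P_k(E'),\mathrm P_+(E')\big)\lesssim m\eta^24^{-k}. \tag{15}
$$
By (15) and Pinsker's inequality, there is a constant $a>0$ with $\mathrm P_k(E\cap\{N\eta^24^{-k}\le a\})\le0.1$.

Put $\lambda=n\eta^2/(KT)$. By the choice of $i$, $\sum_k4^{-k}\mathrm E_kN\le n/T$. So at least $K/2$ values of $k$ satisfy $\eta^24^{-k}\mathrm E_kN\le2\lambda$. For these $k$, Markov's inequality shows that the event
$$E^{(k)}=E\cap\{a<N\eta^24^{-k}\le20\lambda\}$$
has $\mathrm P_k(E^{(k)})\ge0.24$. Since $\operatorname{kl}(s,s')\ge s\log(1/s')-\log2$, (15) gives $\mathrm P_+(E^{(k)})\ge e^{-C(1+\lambda)}$.

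Each outcome belongs to at most $C(1+\lambda)$ of the events $E^{(k)}$. Hence
$$(K/2)\,e^{-C(1+\lambda)}\le C(1+\lambda).$$
For large $K$ this forces $\lambda\gtrsim\log K$, that is, $n\gtrsim J_K\log\log J_K$. ∎

**Proof of Theorem 4.** Replacing $n$ by $\lfloor n/2\rfloor$ and $\delta$ by $\delta/2$ affects only the constants, so we analyze the two procedures with inputs $n$ and $\delta$.

In an attempt of size $m$, the risks of the runs of Procedure I sum to at most $\delta m/n$. The sizes of all attempts sum to at most $n$. So with probability at least $1-\delta$, the conclusions of Theorem 1 hold for every run. On this event all lower limits are at most $M$, and a piece containing $\mu$ is never discarded. The current ball therefore always contains $\mu$. Together with Theorem 1, this proves honesty.

Now assume (G), and let $u$ be small. By compactness, $\Delta(y)\gtrsim\|y-\mu\|^p$ on all of $D$.

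*The case $p<\alpha$.* We use Procedure I. We have $X_k\subset B(\mu,C'h_k^{\alpha/p})$. So $N_k\lesssim1$ for all $k$, and $X_k\subset B(\mu,h_k)$ for large $k$. In particular, $\Sigma_K\lesssim h_K^{-2\alpha}\log(1/\delta)$.

Let $K$ be the first level with $h_K\le\varepsilon u^{(p-1)/(\alpha-1)}$. By Lemma 2(iii), each $y\in S\setminus\{\mu\}$ satisfies $\|y-\mu\|^{p-1}\lesssim\varepsilon^{\alpha-1}u^{p-1}$. For small $\varepsilon$ this gives $S\subset B(\mu,u/2)$, so the recorded bound is at most $u$.

A point attaining $G(u)$ has $\rho_{\mu,u}(y)\le R(C'u^p,u)\lesssim h_K$. Hence $J(\rho_{\mu,u})\gtrsim h_K^{-2\alpha}$, and Lemma 3 finishes this case.

*The case $p\ge\alpha$.* We use Procedure II, on the event described at the start of the proof. Choose $a>4$ and $t_*\in(0,1)$ such that
$$G(t/a)\le G(t/4)/4<\infty\qquad\text{for }t\le t_*.$$
Let $\rho=\rho_{\mu,u/(2a)}$, and let $w$, $F$ and $\rho_*$ refer to this $\rho$. A point attaining $G(u/(2a))$ shows, by (4), that $\rho_*\lesssim u^{p/\alpha}$.

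The successive radii are $t_j=2^{-j}\sqrt d$. Let $j_u$ be the last index with $t_j>u$. We bound the cost of halving the ball $B(z,t)$, where $t=t_j$ and $j\le j_u$. Suppose first that $t\le t_*$, and put $\Gamma=G(t/4)\asymp t^p$.

*Step 1: a sufficient condition for success.* For a piece $D'$, write $M'=\max_{D'}f$. Call a piece of depth $3$ *far* if it does not meet $B(\mu,t/4)$. A far piece has $M-M'\ge\Gamma$, and we assign it the accuracy $u'=(M-M')/4$.

Let $y^\circ$ attain $G(t/a)$. Then $\Delta(y^\circ)\le\Gamma/4$, and therefore $t/a\le\|y^\circ-\mu\|<t/4$. In particular, $y^\circ\in B(z,2t)$. The *reference piece* is a piece containing $y^\circ$ at the first depth $i$ with $2^{-i}\le1/(2a)$. We assign it the accuracy $u'=\Gamma/16$.

Suppose that each of these pieces receives a bound of at most its $u'$. Then the far pieces have upper limits at most $M-\Gamma/2$, and the reference piece has lower limit at least $M-3\Gamma/8$. So all far pieces are discarded. The other pieces of depth $3$ lie in $B(\mu,3t/8)$, and the attempt succeeds.

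*Step 2: the cost of one piece.* Let $D'$ be a far piece or the reference piece. Its points satisfy $t/(2a)\le\|y-\mu\|\le3t$. Let $\rho'(y)=(M'-f(y)+u')^{1/\alpha}$ be its resolution for the size, and let $w'$ be the function (6) for $\rho'$ on $D'$. The choice of $u'$ gives
$$\rho'(y)^\alpha\ge\Delta(y)/4,\qquad\rho'_*\gtrsim t^{p/\alpha}\gtrsim\rho_* .$$

We claim that $w\lesssim w'$. Let $y\in D'$. If $\Delta(y)\le t^\alpha$, then (4) gives $\rho(y)\lesssim\Delta(y)^{1/\alpha}\lesssim\rho'(y)$. If $\Delta(y)>t^\alpha$, then $\rho'(y)\gtrsim t$. In this case we use $y^\circ$, for which $\|y^\circ-y\|\le4t$ and, by (4), $\rho(y^\circ)\lesssim t$. In both cases $w(x)\lesssim\max\{\|x-y\|,\rho'(y)\}$, which proves the claim.

Define
$$
Z_j=\{x:t/(4a)\le\|x-\mu\|\le4t\},\qquad U_j=\int_{Z_j}w^{-\gamma},\qquad V_j=\int_{Z_j}F(w).
$$
On $Z_j$ we have
$$
t^{p/\alpha}\lesssim w(x)\lesssim t. \tag{16}
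$$
The upper bound follows by using $y^\circ$. For the lower bound, a point $y$ with $\|y-\mu\|\le t/(8a)$ has $\|x-y\|\ge t/(8a)$, and any other $y\in D$ has $\rho(y)\ge\Delta(y)^{1/\alpha}\gtrsim t^{p/\alpha}$.

Outside $Z_j$ we have $w'(x)\ge\operatorname{dist}(x,D')\gtrsim t+\|x-\mu\|$. By (8), the integral of $F(w')$ over the complement of $Z_j$ is therefore $\lesssim t^dF(t)$. By (16), this is $\lesssim V_j$. Combining this with the claim gives $\int F(w')\lesssim V_j$. In the same way $\int(w')^{-\gamma}\lesssim U_j$, and (16) also gives $U_j\gtrsim1$.

In an attempt of size $m$, the risk $\delta'$ given to $D'$ is of order $\delta m/n$. Since $\rho'_*\gtrsim\rho_*$, we conclude that
$$
J^{\delta'}(\rho')\lesssim V_j+U_j\log(n/m). \tag{17}
$$

*Step 3: the total cost.* On $Z_j$, (16) gives $w/\rho_*\gtrsim(t/u)^{p/\alpha}\ge2^{j_u-j}$. Hence $U_j\log(j_u-j+2)\lesssim V_j$.

Put $e_j=(j_u-j+1)^{-2}/16$. If $m\ge e_jn$, the right side of (17) is $\lesssim V_j$. Each far piece and the reference piece receive a fixed fraction of $m$. By Theorem 1(i) and Step 1, the attempt succeeds once $m\ge\max(e_jn,C'V_j)$. The sizes double, so all attempts at this ball together cost at most $4(e_jn+C'V_j)$.

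There are boundedly many $j$ with $t_j>t_*$. For these, if there is a far piece, take as reference a piece of depth $3$ that contains $\mu$. All the accuracies $u'$ are then bounded away from zero, so $J^{\delta'}(\rho')\lesssim\log(1/\delta')$ by (10). The same cost bound follows with $V_j$ replaced by $\log(1/\delta)+\log(j_u+2)$. This quantity is $\lesssim J^\delta(\rho)$, because $J(\rho)\gtrsim\rho_*^{-2\alpha}\gtrsim u^{-2p}$.

Finally, $4\sum_je_j\le1/2$, and the annuli $Z_j$ have bounded overlap. The total cost of the halvings $j=0,\dots,j_u$ is thus at most $n/2+C''J^\delta(\rho)$. If $n\ge2C''J^\delta(\rho)$, all of them are carried out, and the reported radius is at most $u$. Since $J^\delta(\rho_{\mu,u/C})$ increases with $C$, the theorem follows. ∎

**Proof of Corollary 1.** For all three tasks, $\rho(y)\ge\Delta(y)^{1/\alpha}\gtrsim\|y-\mu\|$. So $w(x)\gtrsim\|x-\mu\|$ and $W(h)\lesssim h^d$. By (9), $J\asymp J^\delta\asymp\rho_*^{-2\alpha}$ for small $u$.

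For the size, $\rho_*=u^{1/\alpha}$. For the location and the optimization error, respectively,
$$\rho_*\asymp u^{(p-1)/(\alpha-1)},\qquad\rho_*\asymp u^{(p-1)/(p(\alpha-1))}.$$
The lower bounds follow from $R(v,s)\ge(v/s)^{1/(\alpha-1)}$ and $\Delta(y)\gtrsim\|y-\mu\|^p$. The upper bounds follow by evaluating $\rho$ at points attaining $G(u)$ and $G(u^{1/p})$. Now solve $\rho_*^{-2\alpha}\asymp n$ and apply Theorems 1, 2 and 4. ∎

**Proof of Corollary 2.** Put $h_u=u^{1/\alpha}$. For $\rho_{M,u}$ we have $W(h)\le W_0(h)$ for all $h$, and $W(h)\ge W_0(h/2)$ for $h\ge2h_u$. By (9),
$$J\asymp J^\delta\asymp h_u^{-\gamma}W_0(h_u),$$
which gives the rate for the size.

Since $\rho_{V,u}\ge\rho_{M,u}$, the same upper bound holds for the optimization error. For the lower bound, note that by (4) the points of $\{\Delta\le u\}$ at distance at least $ch_u$ from $\mu$ have $\rho_{V,u}\lesssim h_u$. If $G(t)\lesssim t^\alpha$ and $c$ is small, there is at least one such point. The remaining points of $\{\Delta\le u\}$ have an $h_u$-neighborhood of volume $\lesssim h_u^d$. Hence
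$$W(Ch_u)\gtrsim\max\{h_u^d,\ W_0(h_u)-C'h_u^d\}\gtrsim W_0(h_u),$$
and $J(\rho_{V,u})\gtrsim h_u^{-\gamma}W_0(h_u)$. ∎

## Appendix

**Lemma 5.** *Let $f\in\mathcal H(1)$, let $Q\subset[0,1]^d$ be a cube of side $h$, and let $0<\beta\le1/2$. From $\lesssim h^{-2\alpha}\log(1/\beta)$ observations in $Q$, one can construct a polynomial that satisfies (11) with probability at least $1-\beta$.*

*Proof.* Take the regular grid of $(r+1)^d$ nodes in $Q$. At each node use the median of an odd number $B\ge8\log((r+1)^d/\beta)$ of block means, each based on $\lceil4\sigma^2h^{-2\alpha}\rceil$ observations. By Chebyshev's inequality, a block mean errs by more than $h^\alpha$ with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $e^{-B/8}$. So all medians are within $h^\alpha$ of $f$ with probability at least $1-\beta$. Assume that this event occurs.

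Let $\hat f$ interpolate the medians, with degree at most $r$ in each variable. All norms on the space of such polynomials are equivalent. By scaling, a polynomial $g$ in this space that is $O(h^\alpha)$ at the nodes satisfies $|g|+h\|\nabla g\|\lesssim h^\alpha$ on $Q$.

Fix $x_0\in Q$. By (2), this applies to $g=\hat f-T_{x_0}f$. It also applies to $g=T_xf-T_{x_0}f$ for each $x\in Q$. Since $f$ and $T_xf$ have the same value and gradient at $x$, we obtain $|\hat f-f|+h\|\nabla(\hat f-f)\|\lesssim h^\alpha$ on $Q$. The mean value theorem gives (11). ∎

**Lemma 6.** *There is $c_0>0$ with the following property. Let $y\in[0,1]^d$ and $h>0$. There is $\psi\in\mathcal H(1/2)$ that vanishes outside $B(y,6h)$ and satisfies $|\psi|\le h^\alpha$ and $\psi(y)\ge c_0h^\alpha$. If $s=\|y-\mu\|>0$, the last condition can be replaced by*
$$\psi(y)-\psi(x)\ge c_0\Lambda(h,s)\qquad\text{for all }x\in B(\mu,s/2).$$

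*Proof.* Let $\varphi$ be smooth, with $0\le\varphi\le1$, equal to $1$ on $B(0,1/2)$ and supported in the open unit ball. For the first claim take
$$\psi(x)=ch^\alpha\varphi((x-y)/h).$$
This function also serves for the second claim if $s\ge2h$, because it then vanishes on $B(\mu,s/2)$.

If $s<2h$, put $e=(y-\mu)/s$ and take
$$\psi(x)=ch^{\alpha-1}\langle e,x-y\rangle\,\varphi((x-y)/(6h)).$$
On $B(\mu,s/2)$ the last factor equals $1$, so $\psi(y)-\psi(x)\ge ch^{\alpha-1}s/2$.

Both functions have the form $ch^\alpha g((x-y)/h)$, where $g$ is smooth and compactly supported, with derivatives bounded uniformly in $e$. The constant in (2) is invariant under this scaling. A small $c$ therefore gives the remaining properties. ∎

**Lemma 7.** *Let $\rho_*>0$ and $a\ge1$. There are finitely many disjoint balls $B(y_i,a\rho(y_i))$, with $y_i\in D$ and $\rho(y_i)<\infty$, such that $J(\rho)\le C(a)\sum_i\rho(y_i)^{-2\alpha}$.*

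*Proof.* We use the Vitali selection among the points with $\rho(y)<\infty$. Choose a remaining point $y_i$ at which $\rho$ is at most twice its infimum over the remaining points. Remove every $y$ whose ball $B(y,a\rho(y))$ meets that of $y_i$, and repeat. The chosen balls are disjoint, have centers in the unit cube and have radii at least $a\rho_*$. So the process ends.

If $y$ is removed at step $i$, then $\rho(y_i)\le2\rho(y)$ and $\|y-y_i\|\le3a\rho(y)$. For every $x$, it follows that
$$\max\{\|x-y_i\|,\rho(y_i)\}\le(1+3a)\max\{\|x-y\|,\rho(y)\}.$$
Therefore
$$w(x)^{-\gamma}\le(1+3a)^\gamma\sum_i\max\{\|x-y_i\|,\rho(y_i)\}^{-\gamma}.$$
The $i$th summand integrates to a constant multiple of $\rho(y_i)^{-2\alpha}$. ∎
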